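\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HV}{\mathcal{H}_V}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\supp}[1]{\lceil #1\rceil}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\asem}[1]{\llbracket #1\rrbracket^{\#}}
\newcommand{\bsem}[1]{\llbracket #1\rrbracket^{\mathrm{b}}}
\newcommand{\lsem}[1]{\llbracket #1\rrbracket^{L}}
\newcommand{\tri}[3]{\langle #1\rangle\ #2\ \langle #3\rangle}
\newcommand{\ass}[3]{\{#1\}\ #2\ \{#3\}}
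\newcommand{\iass}[3]{[#1]\ #2\ [#3]}
\newcommand{\sskip}{\mathbf{skip}}
\newcommand{\apply}{\mathrel{*\!\!=}}
\newcommand{\assert}[1]{\mathbf{assert}\ #1}
\newcommand{\ifstm}{\mathbf{if}\ P[\bar q]\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0\ \mathbf{end}}
\newcommand{\whilestm}{\mathbf{while}\ P[\bar q]\ \mathbf{do}\ S\ \mathbf{end}}
\newcommand{\pre}{\mathit{pre}}

\title{A short proof of the correspondence between abstract interpretation, Hoare logic, and incorrectness logic for quantum programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abstract interpretation, Hoare logic, and incorrectness logic offer three ways of reasoning about quantum while-programs. Feng and Li proved that over a well-structured domain their notions of completeness agree: a complete abstract interpretation yields sound and relatively complete logics of both kinds, and either such logic yields a complete abstract interpretation. In this paper, we give a simpler, self-contained proof of their theorem under the same hypotheses. The first direction takes two short inductions, each covering both logics. The converse rests on one observation: the inputs on which a program establishes a satisfiable assertion are exactly the outputs of a single $\mathbf{assert}$ command. As an application, the same observation determines all complete well-structured domains, and rules out sound and relatively complete logics of local subspaces for every choice of proper subsystems.
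\end{abstract}

\noindent\textbf{Keywords:} quantum programming, abstract interpretation, Hoare logic, incorrectness logic.

\section{Introduction}

Abstract interpretation, due to Cousot and Cousot~\cite{CC77}, analyses a program by running it on descriptions of sets of states. The analysis is \emph{complete} when this gives the same answer as running the program on the states themselves and describing the outcome afterwards. Completeness is a property of the domain of descriptions~\cite{GRS00}, and for classical programs it is closely tied to whether best abstractions compose~\cite{GR25}. For quantum circuits, Yu and Palsberg~\cite{YP21} introduced a domain which describes states by tuples of local subspaces.

Hoare logic~\cite{Hoare69} derives triples $\ass{a}{S}{b}$, where $b$ bounds from above what the program $S$ can produce from $a$. Incorrectness logic~\cite{OHearn20,VK11} derives triples $\iass{a}{S}{b}$, where $b$ bounds it from below. Both have quantum versions with subspaces as assertions~\cite{ZYY19,YJY22}. In the classical setting, Bruni et al.~\cite{BGGR21} combine the two kinds of reasoning by carrying a concrete set and its abstraction through a derivation. Baldan et al.~\cite{BBRR26} obtain both logics from one framework over abstract domains, with incorrectness arising by reversal of the order.

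The three techniques were connected for quantum programs by Feng and Li~\cite{FL}. Their main result (Theorems 5.1, 5.4, 5.7, and 5.11; numbering and comparisons refer to the arXiv version) says that, over a well-structured domain, complete abstract interpretations and sound and relatively complete logics induce one another. We know of no proof other than theirs. Our simplification has two parts.

\begin{enumerate}
\item To pass from abstract interpretation to the logics, Feng and Li construct abstract operators for composite programs, prove by induction that they are complete, and show that they preserve joins. A soundness induction and a completeness induction then follow for each logic. We state the induction hypotheses for an arbitrary \emph{concrete set of inputs}. Composition and iteration then take place on sets, and neither the composite abstract operators nor their preservation of joins is needed. The two hypotheses for soundness also become order duals. Two inductions thus replace five (Theorem~\ref{thm:forward}).

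\item For the converse, they compare the given domain with the subspace domain, replace a set of inputs by one representative mixed state, and build a program preparing that state from an initialisation, a unitary, and a cascade of measurements in its eigenbasis. We work from the postcondition instead. Its inverse image is the range of one $\mathbf{assert}$ command (Lemma~\ref{lem:test}), and completeness follows by a single chain of inequalities (Theorem~\ref{thm:converse}).
\end{enumerate}

No result of~\cite{FL} is assumed. We keep, with proofs, three of its elementary steps: the translation between domains and assertions, the conversion of sums into joins, and the use of the sequencing rule to compose best abstractions. Our loop assertions are the usual reachable-state ones~\cite{Cook78,OHearn20}. The linear algebra in Lemma~\ref{lem:test} is the classical description of the faces of the positive semidefinite cone~\cite{BC75}, and a similar domination argument occurs in~\cite[Lemma 4.4]{FL}. What we add is the choice of induction hypotheses and the use of $\mathbf{assert}$ to generate a precondition.

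The paper proceeds as follows. Secs.~\ref{sec:pre} and~\ref{sec:lang} fix the notation and the language, and Sec.~\ref{sec:ws} recalls well-structured domains and assertions. Sec.~\ref{sec:main} proves the correspondence and then applies it. Sec.~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

We collect here the few notions that the proofs require.

\subsection{Abstract interpretation}

Let $\D$ be a set of states and $(\A,\leq,\vee,\wedge,\bot,\top)$ a complete lattice. Maps $\alpha:2^{\D}\to\A$ and $\gamma:\A\to2^{\D}$ form a \emph{Galois connection} if
\[
\alpha(R)\leq a\quad\Leftrightarrow\quad R\subseteq\gamma(a)
\]
for all $R\subseteq\D$ and $a\in\A$. Both maps are then monotonic, $\alpha$ sends unions to joins, $R\subseteq\gamma(\alpha(R))$, and $\gamma(\top)=\D$. The connection is a \emph{Galois embedding} if $\alpha\circ\gamma$ is the identity. We write $\alpha(\rho)$ for $\alpha(\{\rho\})$.

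A map $f:\D\to\D$ acts on sets by direct image. An operator $f^\#:\A\to\A$ is \emph{sound} for $f$ if $\alpha\circ f\leq f^\#\circ\alpha$, and \emph{complete} if equality holds. The \emph{best abstraction} $f^{\mathrm b}\triangleq\alpha\circ f\circ\gamma$ is monotonic, and it is sound because $R\subseteq\gamma(\alpha(R))$.

\subsection{Quantum states}

Fix a finite nonempty set $V$ of qubits, with Hilbert space $\HV$. From now on, $\D$ is the set of positive operators on $\HV$ of trace at most $1$. We write $\rho\sqsubseteq\sigma$ if $\sigma-\rho$ is positive. The \emph{support} $\supp{\rho}$ is the range of $\rho$; the support of a sum of positive operators is the span of their supports. A subspace $P$ is identified with its projector, $P^\perp\triangleq I-P$, and
\[
\D_P\triangleq\{\rho\in\D:\supp{\rho}\subseteq P\}=\{P\rho P:\rho\in\D\}.
\]

\section{The quantum while-language}\label{sec:lang}

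We use the language of~\cite{FL}. Basic commands $e$ and programs $S$ are the syntax trees generated by
\begin{align*}
e&::=\sskip\ \mid\ \bar q:=\ket0\ \mid\ \bar q\apply U\ \mid\ \assert{P[\bar q]},\\
S&::=e\ \mid\ S_0;S_1\ \mid\ \ifstm\ \mid\ \whilestm.
\end{align*}
Here $\bar q$ is a tuple of distinct qubits, and $U$ and $P$ are any unitary and any subspace of their Hilbert space, extended by the identity on the other qubits. We write $V$ also for a tuple listing all the qubits. For the conditional $C$ and the loop $W$ displayed above, we always use the abbreviations
\begin{align*}
T_1&\triangleq\assert{P[\bar q]};S_1,& T_0&\triangleq\assert{P^\perp[\bar q]};S_0,\\
T&\triangleq\assert{P[\bar q]};S,& E&\triangleq\assert{P^\perp[\bar q]}.
\end{align*}

\begin{definition}[Denotational semantics]
The map $\sem{S}:\D\to\D$ is given by
\begin{align*}
\sem{\sskip}(\rho)&=\rho,&
\sem{\bar q:=\ket0}(\rho)&=\textstyle\sum_i\ket0_{\bar q}\bra{i}\,\rho\,\ket{i}_{\bar q}\bra0,\\
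\sem{\bar q\apply U}(\rho)&=U\rho U^\dagger,&
\sem{\assert{P[\bar q]}}(\rho)&=P\rho P,\\
\sem{C}(\rho)&=\sem{T_0}(\rho)+\sem{T_1}(\rho),&
\sem{W}(\rho)&=\textstyle\sum_{i\geq0}\sem{E}(\sem{T}^i(\rho)),
\end{align*}
and $\sem{S_0;S_1}=\sem{S_1}\circ\sem{S_0}$. In the initialisation, $\ket i$ runs over the computational basis for $\bar q$.
\end{definition}

It is standard that the series converges and that each $\sem S$ is the restriction of a linear, positive, trace-nonincreasing map~\cite{Selinger04,Ying16}.

\section{Abstract quantum domains and quantum assertions}\label{sec:ws}

The hypotheses of the correspondence come in two equivalent forms, both taken from~\cite{FL}. A \emph{positive combination} is a nonempty finite or countable sum $\sum_i x_i\rho_i\in\D$ with $\rho_i\in\D$ and $x_i>0$.

\begin{definition}
A complete lattice $\A$ with a Galois embedding $(\alpha,\gamma)$ is a \emph{well-structured abstract domain} if every positive combination satisfies
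\begin{equation}\label{eq:ws}
\alpha\Big(\sum_i x_i\rho_i\Big)=\bigvee_i\alpha(\rho_i).
\end{equation}
\end{definition}

\begin{definition}
A complete lattice $\A$ with a relation ${\models}\subseteq\D\times\A$ is a \emph{well-structured set of assertions} if
\begin{enumerate}
\item[(A1)] $a\leq b$ iff every state satisfying $a$ satisfies $b$;
\item[(A2)] a state satisfying every member of $B\subseteq\A$ satisfies $\bigwedge B$; and
\item[(A3)] a positive combination $\sum_i x_i\rho_i$ satisfies $a$ iff every $\rho_i$ does.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dict}
Each of these structures determines the other through
\[
\rho\models a\ \Leftrightarrow\ \rho\in\gamma(a),\qquad
\alpha(R)=\bigwedge\{b:R\subseteq\gamma(b)\}.
\]
\end{lemma}
\begin{proof}
Given an embedding, (A1) holds because both maps are monotonic and $\alpha\circ\gamma$ is the identity, and (A2) holds because $\rho\models a$ means $\alpha(\rho)\leq a$. Given (A1) and (A2), the definition of $\alpha$ shows that $R\subseteq\gamma(a)$ implies $\alpha(R)\leq a$. By (A2), $R\subseteq\gamma(\alpha(R))$, so (A1) gives the reverse implication. Also $\alpha(\gamma(a))=\bigwedge\{b:a\leq b\}=a$. In either direction, (A3) says precisely that the two sides of Eq.~\eqref{eq:ws} have the same upper bounds.
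\end{proof}

Henceforth $\A$ is well-structured, in both senses. If maps $f,f_i:\D\to\D$ satisfy $f=\sum_i f_i$, then
$\alpha(f(R))=\bigvee_{\rho\in R}\bigvee_i\alpha(f_i(\rho))=\bigvee_i\alpha(f_i(R))$. In particular,
\begin{align}
\alpha(\sem C(R))&=\alpha(\sem{T_0}(R))\vee\alpha(\sem{T_1}(R)),\label{eq:if}\\
\alpha(\sem W(R))&=\bigvee_{i\geq0}\alpha(\sem E(R_i)),\qquad\text{where }R_i\triangleq\sem T^i(R).\label{eq:while}
\end{align}

\section{Quantum program logics and abstract interpretation}\label{sec:main}

We treat the two logics together. The symbols $\tri aSb$ and $\preceq$ stand for $\ass aSb$ and $\leq$ in Hoare logic, and for $\iass aSb$ and $\geq$ in incorrectness logic. Joins are monotonic with respect to either choice of $\preceq$. A triple $\tri aSb$ is \emph{valid} if
\[
\bsem S(a)\preceq b.
\]
For Hoare logic, this says that $\rho\models a$ implies $\sem S(\rho)\models b$. For incorrectness logic, it says that $b\leq\bigwedge\{c:\sem S(\rho)\models c\text{ for all }\rho\models a\}$. These are the definitions in~\cite{FL}. A logic is \emph{sound} if its derivable triples are valid, and \emph{relatively complete} if its valid triples are derivable. Derivations are well-founded trees, and $\vdash$ denotes derivability.

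\subsection{Logics induced by abstract interpretation}

Suppose a monotonic operator $\asem e:\A\to\A$ is given for every basic command $e$. The two logics it induces are shown in Table~\ref{tbl:rules}, which merges Tables 1 and 2 of~\cite{FL}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.6}
\begin{tabular}{lc@{\qquad}lc}
(Exp)&$\tri ae{\asem e(a)}$&
(Imp)&$\dfrac{a\preceq a',\ \ \tri{a'}S{b'},\ \ b'\preceq b}{\tri aSb}$\\
(Seq)&$\dfrac{\tri a{S_0}c,\ \ \tri c{S_1}b}{\tri a{S_0;S_1}b}$&
(Meas)&$\dfrac{\tri a{T_0}{b_0},\ \ \tri a{T_1}{b_1}}{\tri aC{b_0\vee b_1}}$\\
(While)&$\dfrac{\tri aTa,\ \ \tri aEb}{\tri aWb}$&
(While-In)&$\dfrac{\forall i\geq0:\ \tri{a_i}T{a_{i+1}},\ \ \tri{a_i}E{b_i}}{\tri{a_0}W{\bigvee_i b_i}}$
\end{tabular}
\caption{The induced logics. Both have the first four rules. Hoare logic adds (While), and incorrectness logic adds (While-In).}
\label{tbl:rules}
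\end{table}

The first lemma strengthens soundness to a statement about all sets of inputs.

\begin{lemma}\label{lem:sound}
Suppose $\alpha\circ\sem e\preceq\asem e\circ\alpha$ for all basic commands $e$. If $\vdash\tri aSb$, then for every $R\subseteq\D$,
\[
\alpha(R)\preceq a\quad\Rightarrow\quad\alpha(\sem S(R))\preceq b.
\]
\end{lemma}
\begin{proof}
We use induction on the derivation. For (Exp), $\alpha(\sem e(R))\preceq\asem e(\alpha(R))\preceq\asem e(a)$. For (Imp), use transitivity. For (Seq), apply the hypothesis for the first premise to $R$, and that for the second to $\sem{S_0}(R)$. For (Meas), use Eq.~\eqref{eq:if}.

Rule (While) has the form of (While-In) with $a_i=a$ and $b_i=b$, so one argument covers both. Starting from $\alpha(R_0)\preceq a_0$, the hypotheses for $T$ give $\alpha(R_i)\preceq a_i$ for each $i$ in turn. Those for $E$ then give $\alpha(\sem E(R_i))\preceq b_i$. Take joins and use Eq.~\eqref{eq:while}.
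\end{proof}

The second lemma shows that the exact triples are derivable.

\begin{lemma}\label{lem:derive}
Suppose $\asem e$ is complete for all basic commands $e$. Then in both logics, for every program $S$ and every $R\subseteq\D$,
\[
\vdash\tri{\alpha(R)}S{\alpha(\sem S(R))}.
\]
\end{lemma}
\begin{proof}
We use induction on $S$. For a basic command the triple is (Exp). For $S_0;S_1$, apply (Seq) to the triples for $S_0$ at $R$ and for $S_1$ at $\sem{S_0}(R)$. These two cases make the claim available for $T_0,T_1,T$, and $E$ whenever it holds for the branches or the body. For a conditional, use (Meas) and Eq.~\eqref{eq:if}.

For a loop in incorrectness logic, use (While-In) with $a_i=\alpha(R_i)$ and $b_i=\alpha(\sem E(R_i))$, and then Eq.~\eqref{eq:while}. In Hoare logic, let $R^*=\bigcup_i R_i$. As $\sem T(R^*)\subseteq R^*$, the claim for $T$ and $E$ at $R^*$ gives, with (Imp),
\[
\vdash\ass{\alpha(R^*)}T{\alpha(R^*)},\qquad
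\vdash\ass{\alpha(R^*)}E{\alpha(\sem E(R^*))}.
\]
The last postcondition equals $\alpha(\sem W(R))$ by Eq.~\eqref{eq:while}. Since $R\subseteq R^*$, (While) and (Imp) finish the proof.
\end{proof}

The first half of the correspondence follows at once.

\begin{theorem}[{\cite[Theorems 5.1 and 5.4]{FL}}]\label{thm:forward}
Let $\A$ be a well-structured abstract domain.
\begin{enumerate}
\item If every $\asem e$ is sound, then the induced Hoare logic is sound.
\item If every $\asem e$ is complete, then the induced Hoare logic and incorrectness logic are both sound and relatively complete.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $R=\gamma(a)$, so that $\alpha(R)=a$ and $\alpha(\sem S(R))=\bsem S(a)$. Lemma~\ref{lem:sound} gives all the soundness claims. Lemma~\ref{lem:derive} gives $\vdash\tri aS{\bsem S(a)}$, from which (Imp) derives every valid triple.
\end{proof}

\subsection{Abstract interpretation induced by the logics}

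Now let $L$ be a Hoare logic or an incorrectness logic with assertions in $\A$. Call $L$ \emph{standard} if it contains (Seq) and (Imp), and no other axiom or rule concludes a triple about a sequential composition. The rules for the other constructs are arbitrary. The systems of~\cite[Secs.~5.3 and 5.4]{FL} are standard: they have a consequence rule and one rule per construct, and the proofs there take the sequencing rule to be (Seq). Some such assumption is necessary, since the system having all valid triples as axioms is sound and relatively complete over any domain.

The abstract interpretation induced by $L$ consists of the embedding of Lemma~\ref{lem:dict} and the operators
\[
\lsem S(a)\triangleq
\begin{cases}
\bigwedge\{b:\ \vdash_L\ass aSb\}&\text{for a Hoare logic},\\[2pt]
\bigvee\{b:\ \vdash_L\iass aSb\}&\text{for an incorrectness logic}.
\end{cases}
\]
For a program $S$ and $b\in\A$, let
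\[
\pre(S,b)\triangleq\{\rho\in\D:\sem S(\rho)\models b\}.
\]
This set need not be expressible by an assertion. The following lemma shows that it can nevertheless be generated by a command.

\begin{lemma}\label{lem:test}
If $\gamma(b)\neq\emptyset$, then there is a subspace $P$ of $\HV$ such that
\[
\pre(S,b)=\D_P=\sem{\assert{P[V]}}(\D).
\]
\end{lemma}
\begin{proof}
Let $X=\pre(S,b)$. Applying (A3) to $\tau=\tau+0$ with $\tau\models b$ shows that $0\models b$, so $0\in X$. By linearity and (A3), a positive combination of two states lies in $X$ iff both states do. Choose $\sigma\in X$ of maximal rank and let $P=\supp\sigma$.

If $\rho\in X$, then $(\rho+\sigma)/2\in X$ has support $\supp\rho+P$. Maximality forces $\rho\in\D_P$. Conversely, choose $\epsilon>0$ with $\epsilon P\sqsubseteq\sigma$. If $\rho\in\D_P$, then $\rho\sqsubseteq P$, so $\sigma=\epsilon\rho+(\sigma-\epsilon\rho)$ is a positive combination of states. Hence $\rho\in X$.
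\end{proof}

We can now prove the second half of the correspondence.

\begin{theorem}[{\cite[Theorems 5.7 and 5.11]{FL}}]\label{thm:converse}
Let $\A$ be a well-structured set of assertions, and $L$ a standard logic over $\A$.
\begin{enumerate}
\item If $L$ is a sound Hoare logic, then $\lsem S$ is sound for every program $S$.
\item If $L$ is a sound and relatively complete Hoare logic or incorrectness logic, then $\lsem S$ equals $\bsem S$ and is complete for every program $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), every derivable postcondition of $a$ lies above $\bsem S(a)$. Thus $\lsem S\geq\bsem S$, and $\bsem S$ is sound.

For (2), $\vdash_L\tri aSb$ holds iff $\bsem S(a)\preceq b$, so $\lsem S=\bsem S$. As in~\cite{FL}, the sequencing rule gives
\begin{equation}\label{eq:comp}
\bsem S(\bsem{S_0}(a))\leq\bsem{S_0;S}(a)
\end{equation}
for all $S_0$, $S$, and $a$. Indeed, in incorrectness logic, let $c=\bsem{S_0}(a)$. The triples $\iass a{S_0}c$ and $\iass cS{\bsem S(c)}$ are valid and hence derivable, so (Seq) and soundness give Eq.~\eqref{eq:comp}. In Hoare logic, a derivation of the valid triple $\ass a{S_0;S}{\bsem{S_0;S}(a)}$ ends with (Seq) followed by finitely many uses of (Imp). By soundness, the middle assertion $c$ of this (Seq) satisfies $\bsem{S_0}(a)\leq c$ and $\bsem S(c)\leq\bsem{S_0;S}(a)$. Monotonicity gives Eq.~\eqref{eq:comp} again.

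Now fix $S$ and $R\subseteq\D$, and let $b=\alpha(\sem S(R))$, so that $R\subseteq\pre(S,b)$. As $\bsem S$ is sound, it remains to show $\bsem S(\alpha(R))\leq b$. If $\gamma(b)=\emptyset$, then $R=\emptyset$ and $\alpha(R)=b$, whence $\bsem S(\alpha(R))=\alpha(\emptyset)=b$. Otherwise, Lemma~\ref{lem:test} provides a command $e$ with $\sem e(\gamma(\top))=\pre(S,b)\supseteq R$. Then
\[
\bsem S(\alpha(R))\ \leq\ \bsem S(\bsem e(\top))\ \leq\ \bsem{e;S}(\top)\ =\ \alpha\big(\sem S(\pre(S,b))\big)\ \leq\ b.\qedhere
\]
\end{proof}

The logics of Table~\ref{tbl:rules} are standard. Theorem~\ref{thm:converse}, together with Theorem~\ref{thm:forward} for $\asem e=\bsem e$, therefore gives the following.

\begin{corollary}\label{cor:equiv}
For a well-structured $\A$, the following statements are equivalent:
\begin{enumerate}
\item $\bsem e$ is complete for every basic command $e$;
\item $\bsem S$ is complete for every program $S$;
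\item some standard Hoare logic over $\A$ is sound and relatively complete;
\item some standard incorrectness logic over $\A$ is sound and relatively complete.
\end{enumerate}
\end{corollary}

\subsection{Complete domains}

The proof of the correspondence is finished. We now use Lemma~\ref{lem:test} once more, to decide when the conditions of Corollary~\ref{cor:equiv} hold. The result is a quantum counterpart of the classical fact that only trivial abstractions are complete for all programs~\cite{GLR15}. Its first step is the inverse-image criterion of~\cite{GRS00}.

\begin{proposition}\label{prop:class}
The best abstraction $\bsem S$ is complete for every program $S$ iff one of the following holds:
\begin{enumerate}
\item every $\gamma(a)$ is $\emptyset$ or $\D$; or
\item for every subspace $P$ of $\HV$, the set $\D_P$ is in the range of $\gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
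Completeness of $\bsem S$ says that $\alpha(\sem S(R))\leq b$ implies $\bsem S(\alpha(R))\leq b$ for all $R$ and $b$. In other words, $R\subseteq\pre(S,b)$ implies $\gamma(\alpha(R))\subseteq\pre(S,b)$. This holds iff every $\pre(S,b)$ is in the range of $\gamma$.

If $\gamma(b)$ is $\emptyset$ or $\D$, then $\pre(S,b)=\gamma(b)$. Together with Lemma~\ref{lem:test}, this shows that either condition is sufficient.

Conversely, assume completeness, and let $\emptyset\neq\gamma(b)\neq\D$. By (A3) and spectral decomposition, $0\models b$ while some pure state $\ket\psi\bra\psi$ fails $b$. Choose a unitary $U$ with $U\ket0=\ket\psi$. For any subspace $P$, the program
\[
S\triangleq\assert{P^\perp[V]};\ (V:=\ket0;\ V\apply U)
\]
sends $\rho$ to $\tr(P^\perp\rho)\ket\psi\bra\psi$. By (A3), this output satisfies $b$ iff $\tr(P^\perp\rho)=0$. Thus $\D_P=\pre(S,b)$ is in the range of $\gamma$.
\end{proof}

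\begin{example}[Subspaces]
The lattice of all subspaces of $\HV$, with $\rho\models P$ iff $\supp\rho\subseteq P$, satisfies (A1)--(A3) and condition (2) of Proposition~\ref{prop:class}. Hence both logics of Table~\ref{tbl:rules}, with $\asem e=\bsem e$, are sound and relatively complete over it.
\end{example}

\begin{example}[Local subspaces]
Fix proper subsets $s_1,\ldots,s_m$ of $V$, with $m\geq1$. Following~\cite{YP21,FL}, consider the tuples $(P_1,\ldots,P_m)$, ordered entrywise, where $P_j$ is a subspace for the qubits in $s_j$. A state satisfies a tuple if its reduced state on each $s_j$ is supported in $P_j$. Taking $\alpha(R)$ to be the entrywise span of these supports gives a Galois connection satisfying (A3). Distinct tuples may be satisfied by the same states, and we obtain an embedding by identifying them. The conclusion below holds with or without this identification, since the proofs of Theorem~\ref{thm:converse} and Proposition~\ref{prop:class} use only the Galois connection and (A3).

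The zero tuple is satisfied by $0$ alone, so condition (1) of Proposition~\ref{prop:class} fails. The two pure states $(\ket{0\cdots0}\pm\ket{1\cdots1})/\sqrt2$ have equal reduced states on every proper subset of $V$, and so satisfy the same tuples. Condition (2) therefore fails for the line spanned by either of them. By Theorem~\ref{thm:converse}, no standard Hoare logic or incorrectness logic over these tuples is both sound and relatively complete. This recovers the application in~\cite{FL}, worked out there for one choice of subsystems of three qubits, for every choice of proper subsystems.
\end{example}

\section{Conclusion}\label{sec:con}

We have proved the correspondence of Feng and Li with two inductions and one lemma of linear algebra. The inductions use well-structuredness only to turn sums into joins. The converse uses only the sequencing rule and the fact that each nonempty precondition set is the range of an $\mathbf{assert}$ command. That fact also shows that a complete domain either distinguishes no two states or expresses every subspace.

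Like the original proof, ours relies on commands that may act on all the qubits at once. It would be interesting to know when the converse survives in a language restricted to a finite set of local gates and measurements.

\end{document}
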